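\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,esint}
\usepackage[left=2.5cm,top=2.65cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A change of variables for local maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Luiro and V\"ah\"akangas on generalized local maximal operators in fractional $A_p$ weighted Sobolev spaces. One linear, measure preserving change of variables reduces it to Muckenhoupt's theorem. The same argument settles an endpoint case, for H\"older continuous radius functions, that they left open.
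\end{abstract}

\maketitle

\section{Introduction}

This note concerns the fractional smoothness of a centered maximal function whose radii are restricted by a function $R$. Let $G\subset\R^n$ be a non-empty open set. We call $R:G\to\R$ \emph{admissible} if it is measurable and $0\le R\le\dist(\cdot,\partial G)$ in $G$; the upper bound is void when $G=\R^n$. Writing $B$ for the open unit ball, we set
\begin{equation}\label{e.def}
M_Rf(x)=\sup_{0\le r\le R(x)}\fint_B|f(x+rz)|\,dz\,,\qquad x\in G\,.
\end{equation}
In particular, the radius $r=0$ contributes the value $|f(x)|$.

Luiro and V\"ah\"akangas \cite[Theorem 4.1]{LV} proved that, for every $A_p$ weight $\omega$, the operator $M_R$ is bounded from the fractional Sobolev space defined by the first of the kernels
\[
\frac{\omega(x-y)}{|x-y|^{sp}}\,,\qquad\qquad
\frac{\omega(x-y)}{(|x-y|+|R(x)-R(y)|)^{sp}}
\]
to the space defined by the second. No regularity is required of $G$ or $R$. Our purpose is to give a simpler proof of this result, which is stated in full as Theorem \ref{t.main}. As far as we know, the original proof is the only one in the literature.

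From \cite{LV0,LV} we keep the plan of bounding the differences of $M_Rf$ pointwise by iterated maximal functions on $\R^{2n}$. Nearly all of the work lies in that bound, and this is the step we replace. In \cite[Proposition 4.4]{LV} an extremal ball at $x$ is compared with a single ball at $y$. Small and large radii are treated separately. For large radii, auxiliary averages over intersections of balls with $G$ are inserted, the measures of these intersections are estimated, and the two resulting error terms are bounded one after the other.

Our observation is that the competitor at $y$ need not be a ball average: a convolution of two ball averages is also dominated by $M_Rf(y)$. For a suitable choice of the two radii, the whole comparison is a linear substitution with Jacobian of modulus one. It treats all radii at once and leaves a single error term, with constant $3^n$; see Proposition \ref{p.point}. There are no extremal radii, cases or intermediate averages, and the only result we quote is Muckenhoupt's theorem, which is also used in \cite{LV}.

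The new bound has a further consequence. For an $\alpha$-H\"older function $R$ on a bounded open set, \cite[Corollary 5.6]{LV} states that $M_R$ maps $W^{s,p}(G)$ to $W^{\sigma,p}(G)$ if $0<\sigma<\alpha s$. This can fail for $\sigma>\alpha s$ by \cite[Lemma 5.7]{LV}, and the case $\sigma=\alpha s$ is left open there. We settle it in \S\ref{s.holder}, which is not needed for the proof of Theorem \ref{t.main}.

\begin{theorem}\label{t.holder}
Let $G$ be bounded, $0<s,\alpha<1$ and $1<p<\infty$. Suppose that $R$ is admissible and that $|R(x)-R(y)|\le L|x-y|^\alpha$ for all $x,y\in G$. Then every $f\in L^p(G)$ satisfies
\[
|M_Rf|_{W^{\alpha s,p}(G)}\le C(n,p,s,\alpha)\,\bigl(\diam(G)^{1-\alpha}+3L\bigr)^{s}\,|f|_{W^{s,p}(G)}\,.
\]
\end{theorem}

Let us end with some background. The Sobolev regularity of maximal functions was first studied by Kinnunen \cite{K}, who treated $W^{1,p}(\R^n)$ with $p>1$. The local operator, which corresponds to $R=\dist(\cdot,\partial G)$, is bounded on $W^{1,p}(G)$ by a theorem of Kinnunen and Lindqvist \cite{KL}; Haj{\l}asz and Onninen \cite{HO} later simplified the proof. Fractional smoothness in the Triebel--Lizorkin scale was considered by Korry \cite{Ko} in $\R^n$ and by Luiro \cite{L} in subdomains. Building on \cite{L}, Luiro and V\"ah\"akangas \cite{LV0} handled the local operator on the intrinsic spaces $W^{s,p}(G)$, and their proof in \cite{LV} is an extension of that argument.

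\section{Notation and preliminaries}\label{s.notation}

Throughout, $G$ is a non-empty open subset of $\R^n$. We write $B(x,r)$ for open balls, $B=B(0,1)$ and $3B=B(0,3)$. The symbol $|E|$ denotes Lebesgue measure, $\fint_E=|E|^{-1}\int_E$, and $a_+=\max\{a,0\}$. Constants denoted by $C$ may change from line to line. The seminorm in Theorem \ref{t.holder} is given by
\[
|f|_{W^{s,p}(G)}^p=\int_G\int_G\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dy\,dx\,.
\]

Let $1<p<\infty$. An $A_p$ weight is a locally integrable, almost everywhere positive function $\omega$ on $\R^n$ for which
\[
[\omega]_{A_p}=\sup_{Q\text{ cube}}\Bigl(\fint_Q\omega\Bigr)\Bigl(\fint_Q\omega^{-1/(p-1)}\Bigr)^{p-1}<\infty\,.
\]
As in \eqref{e.def}, we allow the radius zero in the Hardy--Littlewood maximal function
\[
Mg(x)=\sup_{r\ge0}\fint_B|g(x+rz)|\,dz\,.
\]
This has no effect on the following classical theorem of Muckenhoupt \cite{M}; see also \cite[Chapter IV]{GR}.

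\begin{proposition}\label{p.muck}
If $1<p<\infty$ and $\omega$ is an $A_p$ weight, then every measurable $g$ satisfies
\[
\int_{\R^n}(Mg)^p\,\omega\,dx\le C(n,p,[\omega]_{A_p})\int_{\R^n}|g|^p\,\omega\,dx\,.
\]
\end{proposition}

For a Borel function $F=F(y,h)$ on $\R^n\times\R^n$, we let $M_1F$ and $M_2F$ be the functions obtained by applying $M$ in the variable $y$ and in the variable $h$, respectively. They are Borel, since rational radii suffice in the supremum.

A function $f\in L^p(G)$ will always be taken Borel and finite everywhere. This is no restriction, because altering $f$ on a null set alters $M_Rf$ only on that set. The function $M_Rf$ is measurable, since rational multiples of $R(x)$ suffice in \eqref{e.def}. It is finite almost everywhere, since $M_Rf\le M(\chi_Gf)$.

\section{The boundedness of $M_R$}\label{s.main}

Here is the theorem of Luiro and V\"ah\"akangas.

\begin{theorem}\label{t.main}
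Let $0\le s\le2$ and $1<p<\infty$, let $R$ be admissible on $G$, and let $\omega$ be an $A_p$ weight in $\R^n$. Then every $f\in L^p(G)$ satisfies
\begin{equation}\label{e.main}
\begin{split}
\int_G\int_G\frac{|M_Rf(x)-M_Rf(y)|^p}{(|x-y|+|R(x)-R(y)|)^{sp}}&\,\omega(x-y)\,dy\,dx\\
&\le C\int_G\int_G\frac{|f(x)-f(y)|^p}{|x-y|^{sp}}\,\omega(x-y)\,dy\,dx\,,
\end{split}
\end{equation}
where $C=C(n,p,[\omega]_{A_p})$.
\end{theorem}

We shall obtain the theorem by integrating the pointwise bound in Proposition \ref{p.point}. For that bound we need a special case of the standard fact that averages against radially decreasing kernels are dominated by the maximal function; see \cite[Chapter III, \S2.2]{S}.

\begin{lemma}\label{l.radial}
If $g\ge0$ is a Borel function on $B$ and $0\le\theta\le1$, then
\[
\fint_B\fint_B g(\theta z+(1-\theta)w)\,dw\,dz\le A:=\sup_{0<\rho\le1}\fint_Bg(\rho z)\,dz\,.
\]
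\end{lemma}

\begin{proof}
We may assume that $0<\theta<1$. The left-hand side equals $\int g\varphi$, where the probability density $\varphi(u)$ is a constant multiple of $|B(0,\theta)\cap B(u,1-\theta)|$. This is radial and vanishes outside $B$. It is non-increasing in $|u|$, because on each line parallel to $u$ the two balls cut out intervals of fixed lengths whose midpoints are $|u|$ apart. Thus, for $\lambda>0$, the set $\{\varphi>\lambda\}$ is either empty or a ball in $B$ centered at the origin, and
\[
\int g\varphi=\int_0^\infty\int_{\{\varphi>\lambda\}}g(u)\,du\,d\lambda\le A\int_0^\infty|\{\varphi>\lambda\}|\,d\lambda=A\,.\qedhere
\]
\end{proof}

For $f\in L^p(G)$ and $0<t\le\infty$, we record the differences of $f$ with step at most $t$ in the function
\[
D_t(y,h)=\begin{cases}|f(y+h)-f(y)|&\text{if $y\in G$, $y+h\in G$ and $|h|\le t$}\,,\\ 0&\text{otherwise}\,.\end{cases}
\]

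\begin{proposition}\label{p.point}
Let $R$ be admissible. If $x,y\in G$ and $|x-y|+3|R(x)-R(y)|\le t$, then
\begin{equation}\label{e.point}
M_Rf(x)\le M_Rf(y)+3^n\,M_1M_2D_t(y,x-y)\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $h=x-y$ and fix $0\le r\le R(x)$. Choose $\theta\in[0,1]$ with $\theta r=\min\{r,R(y)\}$, so that
\begin{equation}\label{e.radii}
\theta r\le R(y)\qquad\text{and}\qquad(1-\theta)r\le|R(x)-R(y)|\,.
\end{equation}
For $z,w\in B$, put
\[
u=\theta z+(1-\theta)w\,,\qquad v=(1+\theta)z-\theta w\,.
\]
The map $(z,w)\mapsto(u,v)$ sends $B\times B$ into $B\times3B$. It preserves Lebesgue measure, since its $2\times2$ coefficient matrix has determinant $-\theta^2-(1-\theta^2)=-1$. Moreover, $z=\theta u+(1-\theta)v$, and therefore
\[
x+rz=(y+\theta ru)+\bigl(h+(1-\theta)rv\bigr)\,.
\]
By admissibility and \eqref{e.radii}, both $x+rz$ and $y+\theta ru$ lie in $G$, and $|h+(1-\theta)rv|\le t$. Hence
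\[
|f(x+rz)|\le|f(y+\theta ru)|+D_t\bigl(y+\theta ru,\,h+(1-\theta)rv\bigr)\,.
\]
Average this inequality over $(z,w)\in B\times B$. Since $\theta r\le R(y)$, Lemma \ref{l.radial} shows that the first term on the right contributes at most $M_Rf(y)$. In the second term we change variables to $(u,v)$. This gives
\begin{align*}
\fint_B|f(x+rz)|\,dz
&\le M_Rf(y)+3^n\fint_B\fint_{3B}D_t\bigl(y+\theta ru,\,h+(1-\theta)rv\bigr)\,dv\,du\\
&\le M_Rf(y)+3^n\,M_1M_2D_t(y,h)\,.
\end{align*}
Taking the supremum over $r$ yields \eqref{e.point}.
\end{proof}

\begin{remark}
For $\theta=1$ the proof reduces to the translation argument familiar from $\R^n$; see \cite{K,HO}. For $\theta=0$ it compares an average around $x$ with the value $|f(y)|$, as is done for small radii in \cite{LV0,LV}. The substitution joins these two comparisons and does not degenerate at either end.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t.main}]
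Write $d(x,y)=|x-y|+|R(x)-R(y)|$. Let $F(y,h)=|h|^{-s}D_\infty(y,h)$ for $h\ne0$, and let $F(y,0)=0$. Then $D_t\le t^sF$ for $0<t<\infty$. We apply \eqref{e.point} with $t=3d(x,y)$, and then Proposition \ref{p.muck} twice: first in $y$ with the weight $1$, and then in $h$ with the weight $\omega$. Since $s\le 2$, we obtain
\begin{align*}
\int_G\int_G\frac{(M_Rf(x)-M_Rf(y))_+^p}{d(x,y)^{sp}}&\,\omega(x-y)\,dy\,dx\\
&\le3^{(n+2)p}\int_{\R^n}\int_{\R^n}\bigl(M_1M_2F(y,h)\bigr)^p\,dy\;\omega(h)\,dh\\
&\le C(n,p)\int_{\R^n}\int_{\R^n}\bigl(M_2F(y,h)\bigr)^p\,\omega(h)\,dh\,dy\\
&\le C(n,p,[\omega]_{A_p})\int_{\R^n}\int_{\R^n}F(y,h)^p\,\omega(h)\,dh\,dy\,.
\end{align*}
The last double integral is the one on the right-hand side of \eqref{e.main}. To bound the contribution of $(M_Rf(y)-M_Rf(x))_+$, interchange $x$ and $y$. This replaces $\omega(h)$ by $\omega(-h)$, which changes neither the $A_p$ constant nor the right-hand side of \eqref{e.main}. Adding the two bounds proves the theorem.
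\end{proof}

\section{H\"older continuous radius functions}\label{s.holder}

To prove Theorem \ref{t.holder}, we apply Proposition \ref{p.point} one scale at a time. In the variable $h$ we now use the inequality of Fefferman and Stein \cite[Lemma 1]{FS},
\begin{equation}\label{e.fs}
\int_{\R^n}(Mg)^p\,\psi\,dh\le C(n,p)\int_{\R^n}|g|^p\,M\psi\,dh\,,
\end{equation}
which holds for $1<p<\infty$ and all measurable $g$ and $\psi\ge0$. We take $\psi=\chi_{B(0,\tau)}$ with $\tau>0$. Then $M\psi(h)\le(2\tau/|h|)^n$. Indeed, this is trivial for $|h|\le2\tau$, and otherwise every ball centered at $h$ that meets $B(0,\tau)$ has radius at least $|h|/2$.

\begin{proof}[Proof of Theorem \ref{t.holder}]
Set $K=\diam(G)^{1-\alpha}+3L$. Fix $\tau>0$ and let $t=K\tau^\alpha$. If $x,y\in G$ and $|x-y|<\tau$, then
\[
|x-y|+3|R(x)-R(y)|\le K|x-y|^\alpha\le t\,,
\]
so \eqref{e.point} applies. Using the symmetry in $x$ and $y$, the unweighted maximal theorem in $y$, and \eqref{e.fs} in $h$, we get
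\begin{align*}
\iint_{\substack{x,y\in G\\|x-y|<\tau}}|M_Rf(x)-M_Rf(y)|^p\,dy\,dx
&\le2\cdot3^{np}\int_{B(0,\tau)}\int_{\R^n}\bigl(M_1M_2D_t(y,h)\bigr)^p\,dy\,dh\\
&\le C(n,p)\,\tau^n\iint_{\substack{x,y\in G\\|x-y|\le K\tau^\alpha}}\frac{|f(x)-f(y)|^p}{|x-y|^n}\,dy\,dx\,.
\end{align*}
Multiply by $\tau^{-n-\alpha sp-1}$ and integrate over $\tau>0$. For a fixed pair $(x,y)$, the range of integration is $\tau>|x-y|$ on the left and $\tau\ge(|x-y|/K)^{1/\alpha}$ on the right. Tonelli's theorem thus gives
\[
\frac{1}{n+\alpha sp}\,|M_Rf|_{W^{\alpha s,p}(G)}^p\le\frac{C(n,p)\,K^{sp}}{\alpha sp}\,|f|_{W^{s,p}(G)}^p\,.\qedhere
\]
\end{proof}

\end{document}
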